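# Absolute Stability Beyond the Prethermal Time Scale in Floquet Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Floquet time crystals were argued to be stable to all weak local perturbations on the assumption that many-body localization survives. Without that assumption, known bounds for closed systems guarantee a lifetime of about $\exp(c/\lambda)$ against perturbations of strength $\lambda$. Here we show that the exponent can be raised to any power. For every $p$ and every dimension $d\ge2$ we construct a bounded, disorder-free, nearest-neighbour drive on finite-dimensional sites. Its emergent Ising symmetry and spatiotemporal long-range order last for at least $\exp(\lambda^{-p})$ periods under *every* time-periodic perturbation of prescribed finite range. Internal clocks with coprime periods cancel all errors to high order, including errors in the pulses that run the clocks. The proof holds on the infinite lattice and assumes neither localization nor thermalization.

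## I. Introduction

A phase of matter is a set of properties that survives perturbation, so every phase comes with a list of allowed perturbations. For broken symmetry that list normally contains only symmetric ones. Driven systems offer an exception. Following the discovery of the $\pi$ spin glass [1] and its identification as a time crystal [2], von Keyserlingk, Khemani and Sondhi [3] argued that its order is *absolutely stable*. Any weak local perturbation with the period of the drive should leave an emergent Ising symmetry, which is spontaneously broken.

Their argument assumes that a local unitary relates the perturbed and unperturbed eigenstates, which is a form of many-body localization. Proofs of localization [4–6] treat static random chains, and either assume limited level attraction or use special disorder distributions. They are statements about typical disorder and do not cover every perturbation of a given sample. For $d\ge2$ localization is expected to fail [7]. Baths or feedback can stabilize time crystals [8,9], but the system is then open.

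For closed systems and arbitrary perturbations, the unconditional theory is prethermal. Else, Bauer and Nayak [10], building on Ref. [11], obtained an emergent symmetry for a time $\exp[c/(\lambda\log^3\lambda^{-1})]$. Related bounds are free of logarithms [12,13], and nonresonant drives give stretched exponentials [14]. We know of no guarantee in $d\geq2$ that exceeds $\exp(c/\lambda)$.

This scale has a simple origin. In the usual models a perturbation can change the Ising coupling $J$ at first order. Order then requires $J\gtrsim\lambda$, while the heating bound is $\exp(c/J)$. Ordinary dynamical decoupling [15,16] does not remove the difficulty, because an error may vary within the period in step with the pulses.

We remove it by letting the system supply a pulse sequence that changes from one period to the next. Most lattice sites are clocks, and each site is masked by phases that depend on nearby clocks. The masks protect the clocks as well as the spins. No perturbation then contributes to the effective Hamiltonian through order $\lambda^p$. A high-order process built into the drive supplies a coupling $J\ll\lambda^p$ that still dominates every error, and the lifetime is exponential in $1/J$.

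Several ingredients are borrowed. Masking is adapted from private circuits [17], and generating a coupling at high order is the idea of perturbative gadgets [18]. The normal form follows Refs. [10,11,19], and the quantum Peierls argument goes back to Ref. [20]. The new elements are the self-decoupling drive and the lifetime it yields.

Section II defines the drive and derives the emergent symmetry. Section III establishes spatiotemporal order, and Sec. IV gives extensions. The longer proofs are in the appendices.

Our lifetime is finite, and we do not prove the infinite-time claim of Ref. [3] for its disordered chain. We remove that paper's hypothesis for a different family of drives, and exceed the prethermal guarantee by an arbitrary power in the exponent.

## II. The clocked Ising drive: Absolute stability and emergent symmetries

Each site $x\in\mathbb Z^d$ carries a space $\mathbb C^{q_x}$ with basis $|c\rangle$, $0\le c<q_x$. The period is $T=1$. We allow all perturbations

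$$V(t)=\sum_XV_X(t),\qquad V_X(t+1)=V_X(t),\qquad\|V_X(t)\|\le\lambda, \tag{1}$$

where $X$ runs over cubes with $r\ge2$ sites per side. The $V_X$ are Hermitian and piecewise continuous in time, and otherwise arbitrary. They may depend on the drive, and they include errors in each of its couplings.

For an interaction $Z=\sum_XZ_X$ labelled by finite connected sets, put

$$\|Z\|_\kappa=\sup_x\sum_{X\ni x}e^{\kappa|X|}\sup_t\|Z_X(t)\|.$$

Extensive unitaries stand for the automorphisms they generate. Identities between them can be read on large tori, with bounds independent of the volume. We ignore overall phases. Constants $C,c$ never depend on $\lambda$ or $V$.

**Theorem.** *Fix integers $d\ge2$, $r\ge2$, $p\ge1$. There is a spatially periodic choice of finite $q_x$, with spins ($q_s=2$) on a sublattice $R\mathbb Z^d$, and a family of spatially periodic nearest-neighbour drives $H_\lambda(t)$, bounded uniformly in $\lambda$, with the following property. For each $\delta>0$ there is $\lambda_0>0$ such that, for $\lambda<\lambda_0$ and every $V$ obeying (1), the Floquet unitary $U$ of $H_\lambda+V$ satisfies (i) and (ii).*

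*(i) There are a quasi-local unitary $\mathcal V$ and an on-site unitary $S$, with $S^\dagger\sigma^z_sS=-\sigma^z_s$, such that*

$$U^n=\mathcal V\,S^n\,U_*(n)\,\mathcal V^\dagger,\qquad U_*(n)=\mathcal Te^{-i\int_0^n[D+E(t)]dt}. \tag{2}$$

*Every term of $D$ commutes with $S$ and with $P=\prod_s\sigma^x_s$. Moreover*

$$\|D\|_1\le\lambda^p,\qquad\|E\|_1\le e^{-(d+2)\lambda^{-p}},\qquad\|\mathcal V\sigma^z_s\mathcal V^\dagger-\sigma^z_s\|\le C\lambda^{1/2}.$$

*(ii) There is a state of the infinite lattice such that, for all spins $s,s'$ and all integers $0\le n,n'\le\exp(\lambda^{-p})$,*

$$(-1)^n\langle\sigma^z_s(n)\rangle\ge1-\delta,\qquad(-1)^{n+n'}\,\mathrm{Re}\,\langle\sigma^z_s(n)\sigma^z_{s'}(n')\rangle\ge1-\delta. \tag{3}$$

As with the Ising coupling of Ref. [10], the weak pulses in $H_\lambda$ are scaled with $\lambda$. For each $\lambda$, a single drive handles all perturbations (1).

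### A. Properties of the drive

Choose the following constants, in this order:

$$\begin{gathered}h=2+2p(r+2),\qquad N=4h+4p+1,\qquad\rho=2^N,\qquad\gamma=r^d+2\rho+1,\\ g=4\gamma+4\rho,\qquad R=2pg,\qquad m=2R+2g-2,\qquad\mu=\lambda^{1/4g}.\end{gathered} \tag{4}$$

Thus $4pg<m<3R$ and $\mu^m=\lambda^p\mu^{2g-2}$.

Sites outside $R\mathbb Z^d$ are called *clocks*. Take $Q>2m$ so large that $[Q,2Q]$ contains $(3R)^d$ primes. Give the clocks in a cube of side $3R$ distinct prime dimensions from this interval, and repeat the pattern periodically. Let $q$ be twice the product of the primes used. Define

$$S=\prod_xS_x,\qquad S_x|c\rangle=|c+1\bmod q_x\rangle.$$

Then $S^q=1$ and $S^{q/2}=P$.

Let $c_x$ be the diagonal operator with eigenvalues $c$. Put $v_a=2^a(e_1+e_2)$ for $1\le a\le N$. A *mask pair* is a pair $(x,y)$ with $y=x+v_a$. For each one define

$$\phi_{xy}=e^{2\pi i\,c_xc_y/q_y},\qquad\tilde\phi_{xy}=S\phi_{xy}S^\dagger,\qquad\Phi=\prod_{(x,y)}\phi_{xy}.$$

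One period consists of three stages.

*Stage 1.* Apply all $S_x$ by on-site pulses.

*Stage 2.* For each mask pair apply the diagonal gate $\phi_{xy}\tilde\phi_{xy}^\dagger$. Build it from nearest-neighbour pulses on the path that runs from $x$ to $y$ first along $e_1$ and then along $e_2$. Finitely many pulses suffice, because nearest-neighbour Hamiltonians generate the full unitary Lie algebra of the path.

*Stage 3.* For neighbouring spins $s$ and $s'=s+Re_i$, let $z_b=s+be_i$. On the *links* $(z_{b-1},z_b)$, $1\le b\le R-1$, define

$$L_1=|1\rangle\langle0|\otimes|0\rangle\langle1|+\mathrm{h.c.},\qquad L_b=|2\rangle\langle0|\otimes|0\rangle\langle1|+\mathrm{h.c.}\quad(b\ge2).$$

We call $z_b$ the *head* of link $b$. Let $\zeta=|0\rangle\langle0|-|1\rangle\langle1|$, which is $\sigma^z$ on a spin. Apply, pulse by pulse,

$$G^\dagger e^{-i\mu^{2g}B}G,\qquad G=e^{-i\mu L_{R-1}}\cdots e^{-i\mu L_1},\qquad B=-\zeta_{z_{R-1}}\sigma^z_{s'}. \tag{5}$$

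In stages 2 and 3 we perform one class of operations at a time, a class consisting of translates by $3R\mathbb Z^d$. No cube in (1) then meets two paths or lines that are in use simultaneously. All pulse durations are independent of $\lambda$, so $H_\lambda$ is uniformly bounded.

Let $U_0(t)$ be the evolution with $V$ and the $B$ pulses omitted. We use three properties.

1. **Finite order.** Since $G$ and $G^\dagger$ cancel, $U_0(1)=\Phi S\Phi^\dagger$.

2. **The masks are never removed.** For $0\le t<1$,
$$U_0(t)\Phi=u_t\,\Phi_t\,S^{\epsilon}. \tag{6}$$
Here $u_t$ is the product of the operations in progress, and $\epsilon$ is $0$ in stage 1 and $1$ afterwards. The operator $\Phi_t$ contains one factor, $\phi_{xy}$ or $\tilde\phi_{xy}$, for every mask pair. Indeed $S\Phi=(\prod\tilde\phi_{xy})S$, and each completed gate of stage 2 turns one $\tilde\phi$ into $\phi$.

3. **The lines couple the spins.** The normalized partial trace over clocks is
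$$\mathrm{tr}_{\rm cl}\,G^\dagger BG=-j_{ss'}\sin^{2R-2}\!\mu\;\sigma^z_s\sigma^z_{s'},\qquad j_{ss'}=2\prod_{b=1}^{R-1}q_{z_b}^{-1}. \tag{7}$$

To check (7), let $f$ be diagonal and traceless on $z_b$. The operator $L_b$ mixes only $|0,1\rangle$ and $|l,0\rangle$, with $l=1$ for $b=1$ and $l=2$ otherwise. The normalized trace of $e^{i\mu L_b}fe^{-i\mu L_b}$ over $z_b$ is therefore

$$q_{z_b}^{-1}\sin^2\!\mu\,[f(0)-f(1)]\,\big(|0\rangle\langle0|-|l\rangle\langle l|\big)_{z_{b-1}}.$$

Iterating from $f=\zeta$ at $b=R-1$ gives (7).

### B. Absolute stability and emergent symmetries

Let $W(t)$ be the sum of $V(t)$ and the $B$ pulses. Define

$$K(t)=\Phi^\dagger U_0(t)^\dagger W(t)U_0(t)\Phi\quad(0\le t<1),\qquad K(t+1)=S^\dagger K(t)S.$$

The interaction picture gives

$$U^n=\Phi S^n\,\mathcal Te^{-i\int_0^nK(t)dt}\,\Phi^\dagger. \tag{8}$$

Write $V=\mu^{4g}\hat V$, so that $\|\hat V_X\|\le1$, and regard $\hat V$ as fixed.

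By (6), each term $w$ of $W$ enters $K$ as $u_t^\dagger wu_t$, conjugated by $\Phi_t$ and a power of $S$. In stage 3 we expand $u_t^\dagger wu_t$ in nested commutators of the $L_b$ with $w$. An *insertion* is one term of this expansion, together with its conjugations. In stages 1 and 2 the expansion has a single term. We attach four pieces of data to an insertion.

- Its *core* is the cube or bond carrying $w$, together with any stage 2 path in use that meets it. The core is connected and has at most $\gamma$ sites.
- Its *footprint* is the union of the core and the links used. It is connected whenever the insertion is nonzero.
- Its *halo* is the set of sites within sup-distance $\rho$ of the footprint. The halo contains the support.
- Its *weight* is its power of $\mu$. With $k$ link operators this is $2g+k$ for a $B$ pulse and $4g+k$ for an error.

Write $\overline O=q^{-1}\sum_{n=0}^{q-1}S^{-n}OS^n$. The central fact is a selection rule, proved in Appendix A.

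**Lemma 1.** *Let $O$ be a product of insertions at arbitrary times. Suppose that their halos form a connected overlap graph and that their total weight is at most $m$. Then only the diagonal part of $O$ contributes to $\overline O$. Furthermore, $\overline O$ is a multiple of the identity unless $O$ is a single $B$ insertion.*

Roughly, an error that shifts a site marks many clocks, and so few errors cannot erase all the marks. An error that shifts nothing is averaged by the motion of the clocks. A coupling between two spins survives only if it is carried along the whole distance between them.

Appendix B combines this rule with a high-frequency normal form.

**Proposition 2.** *Fix $\kappa\ge1$. For small $\lambda$, Eq. (2) holds with $S$-invariant terms $D_X$ and*

$$D=H_I+D',\qquad H_I=-\mu^m\sum_{\langle ss'\rangle}j_{ss'}\sigma^z_s\sigma^z_{s'},\qquad\|D'\|_\kappa\le C\mu^{m+1}, \tag{9}$$

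$$\|E\|_\kappa\le e^{-c\mu^{-m}},\qquad\|\mathcal V\sigma^z_s\mathcal V^\dagger-\sigma^z_s\|\le C\mu^{2g}. \tag{10}$$

Since $\mu^m=\lambda^p\mu^{2g-2}$, $\mu^{2g}=\lambda^{1/2}$ and $P=S^{q/2}$, this proves part (i) of the theorem.

The emergent Ising symmetry is $P^\lambda=\mathcal VP\mathcal V^\dagger$, and it anticommutes with the dressed spins $\tau^z_s=\mathcal V\sigma^z_s\mathcal V^\dagger$. It is broken only by $E$. Heating is equally slow: in any state on a torus, the energy $\mathcal VD\mathcal V^\dagger$ per site changes by at most $\|[E,D]\|_0\le C\|E\|_1$ per period.

## III. The clocked Ising drive: Spatiotemporal long range order

### A. Symmetry breaking in the effective Hamiltonian

The Hamiltonian (9) is a classical ferromagnet with a relatively small symmetric perturbation, which also acts on the clocks. Appendix C shows that it orders at positive temperature.

**Lemma 3.** *Given $\delta>0$, choose $\kappa$ large enough and then $\lambda$ small enough. There is a state $\omega$, invariant under the dynamics of $D$ and under $S^2$, with $\omega(\sigma^z_s)\ge1-\delta/8$ for every spin.*

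### B. Correlations under the exact drive

We use the Lieb–Robinson bound in the following form [21]. If $\|D\|_1\le1$ and $O_X$ is supported in $X$, then

$$\big\|[O_X,e^{iDt}\sigma^z_se^{-iDt}]\big\|\le C|X|\,\|O_X\|\min\{1,e^{C|t|-c\,\mathrm{dist}(s,X)}\}.$$

Summing over the terms of $E$ and applying Duhamel's formula gives

$$\big\|U_*(n)^\dagger\sigma^z_sU_*(n)-e^{iDn}\sigma^z_se^{-iDn}\big\|\le C(1+n)^{d+1}\|E\|_1. \tag{11}$$

For $n\le\exp(\lambda^{-p})$ the right side is at most $Ce^{-\lambda^{-p}}$.

Take the initial state $\langle O\rangle=\omega(\mathcal V^\dagger O\mathcal V)$. By (2),

$$\langle\tau^z_s(n)\rangle=(-1)^n\,\omega\big(U_*(n)^\dagger\sigma^z_sU_*(n)\big).$$

Equations (10) and (11) and the invariance of $\omega$ now give, for small $\lambda$,

$$(-1)^n\langle\sigma^z_s(n)\rangle\ge1-\delta/8-C\lambda^{1/2}-Ce^{-\lambda^{-p}}\ge1-\delta/4.$$

For the two-point function let $O=(-1)^n\sigma^z_s(n)$ and $O'=(-1)^{n'}\sigma^z_{s'}(n')$. Both are Hermitian and square to one, so $\langle(O-1)^2\rangle\le\delta/2$, and likewise for $O'$. The triangle inequality gives

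$$2-2\,\mathrm{Re}\langle OO'\rangle=\langle(O-O')^2\rangle\le2\delta.$$

This proves part (ii). ∎

### C. Comments

Applying $P$ to $\omega$ gives a second invariant state with opposite magnetization. In the equal mixture of the two, the one-point function is $O(\lambda^{1/2})$, while the two-point bound in (3) still holds. The connected correlator therefore has long-range order in space and alternates in time, as Ref. [3] found for cat eigenstates.

The clocks need no synchronization and produce no longer period. Estimate (11) holds for any local operator, with a constant depending on its support, and $\omega$ is $S^2$-invariant. Every dressed local observable thus has period two up to the same small error.

The initial state is a dressed thermal state and depends on $V$. We make no claim about arbitrary initial states or exact eigenstates.

## IV. Generalizations

### A. Perturbations of odd period

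Let $V$ have any odd period $T'$, and choose $Q>T'$. Then part (ii) still holds, with $\lambda_0$ depending on $T'$.

Indeed, now $K(t+T')=S^{-T'}K(t)S^{T'}$, and we average over a time $qT'$ in Appendix B. Since $\gcd(T',q)=1$, invariance under $S^{T'}$ implies invariance under $S$. Lemma 1 already allows different errors at different times. In the notation of Appendix B, the evolution to time $n$ is $\Phi S^nY(n)^\dagger U_*(n)Y(0)\Phi^\dagger$. Conjugation by $Y(n)$ changes $\sigma^z_s$ by $O(\lambda^{1/2})$ uniformly in $n$, so Sec. III B applies.

### B. Glassy spatial patterns

Given signs $\eta_s=\pm1$, replace $B$ by $\eta_s\eta_{s'}B$. Lemma 1 is unaffected. Flipping the spins with $\eta_s=-1$ restores the ferromagnetic form (9) and preserves the symmetries and norms. Hence $(-1)^n\eta_s\langle\sigma^z_s(n)\rangle\ge1-\delta$ for the same time. Random signs give the picture of Ref. [3], glassy in space and alternating in time.

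## V. Concluding remarks

Closed Floquet systems can sustain an emergent symmetry and spatiotemporal order for a time $\exp(\lambda^{-p})$, with $p$ arbitrary, against every perturbation of the form (1). No fixed power in the exponent therefore limits the lifetime attainable with bounded nearest-neighbour drives.

The price is paid in the constants. The local dimensions and the number of pulses grow rapidly with $p$ and $r$, and $\lambda_0$ is correspondingly small. The construction is a proof of principle. Two questions remain open: whether spin-$\tfrac12$ sites suffice, and whether $\lambda_0$ can be made independent of $p$.

## Appendix A: Proof of the selection rule

Let $O$ contain $j$ insertions, of which $j_V$ are errors. Suppose it has $k$ link operators in total, on $\ell$ distinct links. Its weight is

$$2gj+2gj_V+k\le m,$$

so $j\le2p$. Let $F$ be the union of the footprints.

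**Step 1: The clocks are averaged independently.** Project the union of the halos onto a coordinate axis. The result is an interval. Each of its unit segments comes from a core, from a link, or from the extension of a footprint by $\rho$ at one end. Hence the union has sup-diameter

$$\mathrm{diam}\le j(\gamma+2\rho)+\ell\le m<3R. \tag{A1}$$

All clocks in it therefore have distinct prime dimensions. By the Chinese remainder theorem, $O\mapsto\overline O$ averages independently over the shift of each clock and over a common flip of the spins.

**Step 2: Every site of $F$ has many private clocks.** Fix $x\in F$, and consider hyperplanes on which the first or the second coordinate is constant. A cube lies in $r$ of them and a stage 2 path in two.

All spins and all stage 3 lines lie in hyperplanes whose constant coordinate belongs to $R\mathbb Z$. Since $R>4\rho$, at most two of these pass within $2\rho$ of $x$. Thus a union $\Sigma$ of at most $h$ hyperplanes contains every spin and every site of $F$ within distance $2\rho$ of $x$.

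Call $y=x+v_a$ *private* if $\Sigma$ contains none of the points

$$y,\qquad y+v_{a'}\ \ (\text{any }a'),\qquad y-v_{a'}\ \ (a'\ne a).$$

For a given integer $z$, the equations $2^a=z$, $\ 2^a+2^{a'}=z$, and $2^a-2^{a'}=z$ with $a'\neq a$ allow at most one, two and one values of $a$, respectively. Each hyperplane therefore excludes at most four values of $a$. At least $N-4h=4p+1$ sites are private.

A private $y$ is a clock outside $F$, and $(x,y)$ is the only mask pair that contains $y$ and meets $F$.

**Step 3: Off-diagonal terms average to zero.** In each insertion, expand the operator on the footprint in matrix units $|c'\rangle\langle c|$ before conjugating by $\Phi_t$ and $S^n$. These conjugations preserve the shifts $c'_x-c_x\bmod q_x$. So $O$ is a sum of monomials, each with a definite net shift $\Delta_x\in\mathbb Z_{q_x}$ at every site.

Suppose $\Delta_x\ne0$ in some monomial, and let $y$ be private for $x$. Put $\chi_y=e^{2\pi ic_y/q_y}$. Up to a phase, the $i$th factor acts on $y$ as $\chi_y^{\nu_i}$. If $x$ lies outside that factor's footprint, then $\nu_i=0$. Otherwise

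$$\nu_i=c_x-c_x'\qquad\text{or}\qquad\nu_i=[c_x-1]-[c_x'-1],$$

according to whether $\Phi_t$ contains $\phi_{xy}$ or $\tilde\phi_{xy}$. Brackets denote residues in $\{0,\dots,q_x-1\}$.

The monomial thus has a tensor factor $\chi_y^{\nu(y)}$, where

$$\nu(y)\equiv-\Delta_x\pmod{q_x},\qquad|\nu(y)|<jq_x\le4pQ<Q^2.$$

At most $2j\le4p$ integers satisfy these conditions. None is zero, so each is divisible by at most one prime $\ge Q$. The $4p+1$ private clocks have distinct primes. Hence $q_y\nmid\nu(y)$ for some private $y$, and averaging over the shift of that clock annihilates the monomial. This proves the first assertion.

**Step 4: A nontrivial diagonal term is expensive.** By Step 1, the average of a diagonal operator is an even function of the spins in the halos. Suppose $\overline O$ is not a multiple of the identity. Then the halos contain two spins, and (A1) gives

$$\ell\ge R-j(\gamma+2\rho).$$

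Each clock is the head of at most one link. So at most $j\gamma$ of the $\ell$ links have their head in a core.

Consider any other link $b$. Its head $z_b$ is shifted only by $L_b$, in steps of $\pm1$, and by $L_{b+1}$ if that link exists, in steps of $\pm2$. The sum of these steps has modulus at most $2m<q_{z_b}$. By Step 3 it vanishes modulo $q_{z_b}$ in a contributing monomial, so it is zero. Therefore $L_b$ occurs an even number of times, hence at least twice.

It follows that

$$k\ge2(\ell-j\gamma)\ge2R-jg.$$

The weight is then at least $2R+gj+2gj_V$. This exceeds $m=2R+2g-2$ unless $j=1$ and $j_V=0$. ∎

## Appendix B: Proof of Proposition 2

Label the commutator of overlapping terms by the union of their labels. For $0<\Delta\le\kappa$, the inequality $|X|e^{-\Delta|X|}\le1/(e\Delta)$ gives

$$\|[A,Z]\|_{\kappa-\Delta}\le\frac{4}{e\Delta}\|A\|_\kappa\|Z\|_\kappa.$$

Apply this $k$ times with decrement $\Delta/k$, and use $(k/e)^k\le k!$. The result is

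$$\|\mathrm{ad}_{A_1}\cdots\mathrm{ad}_{A_k}Z\|_{\kappa-\Delta}\le k!\,(4/\Delta)^k\,\|Z\|_\kappa\prod_i\|A_i\|_\kappa. \tag{B1}$$

This bound requires neither Hermiticity nor connected labels.

**One step.** Call an interaction *twisted periodic* if $Z_X(t+1)=S^\dagger Z_X(t)S$ for every term. Its mean over $[0,q]$ then commutes with $S$ term by term.

Write a twisted periodic generator as $D+E(t)$, with $D$ its mean. Let $A(t)$ be the primitive of $E(t)$ with mean zero. It is twisted periodic, and $\|A\|_\kappa\le q\|E\|_\kappa$. The change of frame $\psi\mapsto e^{iA(t)}\psi$ produces the twisted periodic generator $D+\mathcal R(t)$, where

$$\mathcal R=(e^{i\,\mathrm{ad}_A}-1)D+\int_0^1\big(e^{i\,\mathrm{ad}_A}-e^{i\alpha\,\mathrm{ad}_A}\big)E\,d\alpha.$$

If $8q\|E\|_\kappa\le\Delta$, then (B1) gives

$$\|\mathcal R\|_{\kappa-\Delta}\le\frac{8q}{\Delta}\,\|E\|_\kappa\big(\|D\|_\kappa+\|E\|_\kappa\big). \tag{B2}$$

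Add the mean of $\mathcal R$ to $D$, and take the rest as the new $E$.

**The first $2p$ steps.** Start from $K$. Label the contribution of each term $w$ by a cube of radius $2R$ centred on one of its sites. This cube contains all its insertions.

Temporarily let $\mu$ be complex, replacing adjoints of pulses by inverses. Then $K$ is analytic in $\mu$, and $\|K\|_{\kappa+2}\le C|\mu|^{2g}$ for $|\mu|\le1$. Perform $2p$ steps with $\Delta=1/2p$. By (B2), each step gains a factor $C|\mu|^{2g}$, so

$$\|E\|_{\kappa+1}\le C|\mu|^{2g(2p+1)}=C|\mu|^{m+2}.$$

The resulting $D$ is analytic and bounded in the norm $\|\cdot\|_{\kappa+1}$, on a disc that does not depend on $\hat V$.

A Taylor coefficient of $D_X$ of order at most $m$ is a finite sum of time integrals of nested commutators of insertions with that total weight. Such a commutator vanishes unless its halos are connected. Since $D_X=\overline{D_X}$, we may apply Lemma 1 under the integrals. Every contribution is a scalar except those of single $B$ insertions.

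Single insertions occur only in the initial mean of $K$. For a given line, the single $B$ insertions sum to

$$\mu^{2g}\,\overline{\Phi^\dagger G^\dagger BG\Phi}.$$

Through order $m$, Lemma 1 lets us keep only the diagonal part, on which $\Phi$ acts trivially. Averaging over clock shifts then takes the normalized trace over clocks. By (7) the result is $-j_{ss'}\mu^m\sigma^z_s\sigma^z_{s'}$.

Discard the scalars and return to real $\mu$. Cauchy's estimate for the Taylor remainder gives (9) in the norm $\|\cdot\|_{\kappa+1}$.

**The remaining steps.** We now have $\|D\|_{\kappa+1}+\|E\|_{\kappa+1}\le C_0\mu^m$. Perform

$$n_*=\lfloor(64qC_0\mu^m)^{-1}\rfloor$$

further steps with $\Delta=1/n_*$.

While $\|D\|+\|E\|\le2C_0\mu^m$ in the current norm, (B2) applies and gives $\|\mathcal R\|\le\|E\|/4$. So $E$ is at least halved at each step, and the total change of $D$ is at most half the initial norm of $E$. This closes the induction. The change of $D$ is $O(\mu^{m+2})$, so (9) persists. At the end $\|E\|_\kappa\le2^{-n_*}$.

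**The frame.** Let $Y(t)$ be the ordered product of all the factors $e^{iA(t)}$. Then

$$\mathcal Te^{-i\int_0^nK}=Y(n)^\dagger U_*(n)Y(0),\qquad Y(n)=S^{-n}Y(0)S^n.$$

Substitution in (8) gives (2) with $\mathcal V=\Phi Y(0)^\dagger$.

The norms $\|A\|_\kappa$ sum to at most $C\mu^{2g}$, so $\mathcal V$ is quasi-local. Conjugation by each $e^{\pm iA}$ changes $\sigma^z_s$ by at most $2\|A\|_0$, and $\Phi$ commutes with $\sigma^z_s$. Telescoping gives the last bound in (10). ∎

## Appendix C: Proof of Lemma 3

The couplings in $H_I$ lie in $[J,2^RJ]$, where $J=2(2Q)^{1-R}\mu^m$. Let $\theta$ be a large constant, and set

$$\beta=\theta/J,\qquad\kappa=2d+1+2^{R+1}d\,\theta.$$

Then $\beta\|D'\|_\kappa\le C\mu$.

In a box $\Lambda$, let $H$ contain all Ising bonds that meet $\Lambda$, with exterior spins fixed to $+1$, and all $D'_X$ with $X\subset\Lambda$. Let $\omega_\Lambda$ be its Gibbs state at inverse temperature $\beta$. In this appendix $H_I$ denotes the Ising part of $H$.

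**Removing the perturbation near a contour.** Let $\Gamma$ be a set of spins in $\Lambda$, and let $\partial\Gamma$ be the set of Ising bonds leaving it. Let $\Pi$ project onto configurations in which the inner ends of these bonds are $-1$ and the outer ends are $+1$.

Let $\Xi$ be the union of the cells $s+[0,R)^d$ over all these ends, so $|\Xi|\le2R^d|\partial\Gamma|$. Write $H=H'+D^\partial$, where $D^\partial$ contains the $D'_X$ that meet $\Xi$. Then $H'$ commutes with $\Pi$.

A connected set that avoids $\Xi$ has its spins either all inside $\Gamma$ or all outside. Each remaining $D'_X$ commutes with $P$, and hence with $P_\Gamma=\prod_{s\in\Gamma}\sigma^x_s$. Conjugating $H'$ by $P_\Gamma$ therefore only reverses the bonds in $\partial\Gamma$. This gives

$$\mathrm{Tr}\,\Pi e^{-\beta H'}\le e^{-2\theta|\partial\Gamma|}\,\mathrm{Tr}\,e^{-\beta H'}. \tag{C1}$$

**Restoring it.** For $0\le\alpha\le\beta/2$, conjugation by $e^{\alpha H_I}$ enlarges the support of $D'_X$ to at most $(2d+1)|X|$ sites. It multiplies the norm by at most $\exp(2^{R+1}d\theta|X|)$. By the choice of $\kappa$, any conjugated subsum of $D'$ has $\|\cdot\|_1\le(2d+1)\|D'\|_\kappa$.

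Expand $e^{\alpha H'}D^\partial e^{-\alpha H'}$ in nested commutators in the interaction picture of $H_I$. The $k$ ordered integrals give $\alpha^k/k!$, which cancels the factorial in (B1) with $\kappa=\Delta=1$. The series converges geometrically because $\beta\|D'\|_\kappa\le C\mu$. Every label meets $\Xi$, so

$$\|e^{\alpha H'}D^\partial e^{-\alpha H'}\|\le2(2d+1)|\Xi|\,\|D'\|_\kappa.$$

It follows from its time-ordered expansion that $\mathcal E=e^{\beta H'/2}e^{-\beta H/2}$ obeys $\|\mathcal E\|\le e^{C\mu|\partial\Gamma|}$.

Now $e^{-\beta H}=e^{-\beta H'/2}\mathcal E\mathcal E^\dagger e^{-\beta H'/2}$. Therefore

$$\mathrm{Tr}\,\Pi e^{-\beta H}\le\|\mathcal E\|^2\,\mathrm{Tr}\,\Pi e^{-\beta H'},\qquad\mathrm{Tr}\,e^{-\beta H'}\le e^{\beta\|D^\partial\|}\,\mathrm{Tr}\,e^{-\beta H}.$$

Together with (C1), these give $\omega_\Lambda(\Pi)\le e^{-\theta|\partial\Gamma|}$ for small $\mu$.

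**Summing over contours.** If $\sigma^z_s=-1$, the minus cluster of $s$ with its holes filled is a set $\Gamma$ for which $\Pi=1$. For $d\ge2$, at most $C_d^{\,n}$ such sets around $s$ have $|\partial\Gamma|=n$ [22]. Choose $\theta$ so that

$$\sum_{n\ge1}(C_de^{-\theta})^n\le\delta/16.$$

Then $\omega_\Lambda(\sigma^z_s)\ge1-\delta/8$.

Let $\omega$ be a weak limit point as $\Lambda\uparrow\mathbb Z^d$. The finite-volume dynamics converge in norm on local operators [21], so $\omega$ is invariant under the dynamics of $D$. Each $H$ commutes with $S^2$, which acts trivially on the spins, so $\omega$ is also $S^2$-invariant. ∎

## References

1. V. Khemani, A. Lazarides, R. Moessner and S. L. Sondhi, Phys. Rev. Lett. **116**, 250401 (2016).
2. D. V. Else, B. Bauer and C. Nayak, Phys. Rev. Lett. **117**, 090402 (2016).
3. C. W. von Keyserlingk, V. Khemani and S. L. Sondhi, Phys. Rev. B **94**, 085112 (2016); arXiv:1605.00639.
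4. J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).
5. W. De Roeck, A. Hannani and F. Huveneers, arXiv:2612.37679.
6. D. S. Borgnia *et al.*, arXiv:2612.43760.
7. W. De Roeck and F. Huveneers, Phys. Rev. B **95**, 155129 (2017).
8. F. Machado, Q. Zhuang, N. Y. Yao and M. P. Zaletel, arXiv:2110.00585.
9. M. McGinley, S. Roy and S. A. Parameswaran, arXiv:2111.02499.
10. D. V. Else, B. Bauer and C. Nayak, Phys. Rev. X **7**, 011026 (2017).
11. D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).
12. T. Mori, T. Kuwahara and K. Saito, Phys. Rev. Lett. **116**, 120401 (2016).
13. M. Gallone, arXiv:2604.13781.
14. W. De Roeck and V. Verreet, arXiv:1911.01998.
15. L. Viola, E. Knill and S. Lloyd, Phys. Rev. Lett. **82**, 2417 (1999); K. Khodjasteh and D. A. Lidar, Phys. Rev. Lett. **95**, 180501 (2005).
16. K. Agarwal and I. Martin, Phys. Rev. Lett. **125**, 080602 (2020).
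17. Y. Ishai, A. Sahai and D. Wagner, "Private circuits: securing hardware against probing attacks," CRYPTO 2003.
18. J. Kempe, A. Kitaev and O. Regev, SIAM J. Comput. **35**, 1070 (2006).
19. D. V. Else, W. W. Ho and P. T. Dumitrescu, Phys. Rev. X **10**, 021032 (2020).
20. J. Ginibre, Commun. Math. Phys. **14**, 205 (1969).
21. B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. **60**, 061101 (2019).
22. J. L. Lebowitz and A. E. Mazel, J. Stat. Phys. **90**, 1051 (1998).
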